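\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Af}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The isomorphism problem for PBW-deformations]
{The isomorphism problem for PBW-deformations of the symmetric algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether two PBW-deformations of a
polynomial ring in sufficiently many variables are isomorphic. In fact
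every recursively enumerable equivalence relation on the integers is
the isomorphism relation on the integral points of a line of such
deformations, along which only the constant terms of the relations vary.
The same holds for Morita equivalence and derived equivalence.
The classification of these deformations also contains that of all affine
varieties.
\end{abstract}

\maketitle

\section*{Introduction}

A PBW-deformation of a homogeneous algebra $A = T(V)/(R)$ is a filtered
algebra, obtained by adding terms of lower degree to the relations, whose
associated graded algebra is still $A$. If $A$ is Koszul, the admissible
lower terms are the solutions of finitely many polynomial equations, by
Braverman and Gaitsgory \cite{BG} and Positselski \cite{Po}. Fl{\o}ystad and
Vatne \cite{FV}, and independently Berger and Ginzburg \cite{BeG}, extended
this to $N$-Koszul algebras. So the deformations are parametrized by an
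explicit affine scheme. It remains to say which of its points give the same
algebra. In \cite{FV} the passage from this scheme to the moduli is left
aside as a difficult problem.

The basic case is the symmetric algebra $S(V)$ in characteristic zero.
Sridharan \cite{Sr} showed in 1961 that its PBW-deformations are the twisted
enveloping algebras $U_\varphi(\g)$, where $\g$ is a Lie algebra structure
on $V$ and $\varphi$ is a scalar $2$-cocycle. He also showed that up to
\emph{filtered} isomorphism they are classified by $\g$ and the cohomology
class of $\varphi$. Their classification as algebras is more delicate, since
an isomorphism need not respect the filtrations. For $\varphi = 0$ it is the
classical isomorphism problem for enveloping algebras, see Riley and Usefi
\cite{RU}. Campos, Petersen, Robert-Nicoud and Wierstra \cite{CPRW} proved
that a nilpotent Lie algebra is determined by its enveloping algebra. There
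is a similar result for graded algebras: by Bell and Zhang \cite{BZ},
connected graded algebras finitely generated in degree one are isomorphic
only if they are isomorphic as graded algebras. In both situations
isomorphism comes down to a linear change of variables, and so it can be
decided over an algebraically closed field.

\medskip

We show that for PBW-deformations in general no result of this kind is
possible, already for the symmetric algebra and for Lie algebras which are
nilpotent of class two. On the integral points of a rational line of
deformations, isomorphism is a recursively enumerable equivalence relation,
since one can search for isomorphisms degree by degree. Our main theorem says
that this is the only restriction. \emph{Every} recursively enumerable
equivalence relation on $\ZZ$ is the isomorphism relation of a family
\[ U_{\varphi + \lambda\psi}(\g), \qquad \lambda \in \ZZ, \]
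where $\g$, $\varphi$ and $\psi$ are fixed. Members of the family which are
not isomorphic are not even derived equivalent.

Hence the isomorphism problem for the PBW-deformations of one fixed
polynomial ring is unsolvable, and the isomorphism classes have no moduli
variety. We also find that the theorem of \cite{CPRW} does not survive the
inversion of a single central element: isomorphism of such localized
enveloping algebras of nilpotent Lie algebras is undecidable. A second
theorem embeds the classification of affine varieties in that of the
algebras $U_\varphi(\g)$.

\medskip

The proof goes as follows. We attach to a square matrix of polynomials a
family of Weyl algebras, whose derived category remembers where the family
degenerates. By the linearization trick of Higman \cite{Hi40} this family
becomes a PBW-deformation of a polynomial ring after tensoring with a Weyl
algebra, whatever the degrees of the entries. We let it degenerate along a
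hypersurface of Markoff--Hurwitz type. The automorphisms preserving this
hypersurface are found by descent on degrees, a method which goes back to
Markoff and Hurwitz and was applied to automorphism groups by Horowitz
\cite{Ho} and by Hu, Tan and Zhang \cite{HTZ}. Our hypersurface depends on a
parameter, and at two values of the parameter the automorphisms act through
two linear reflection groups. We arrange that the pair of actions is a fibre
product of the kind introduced by Mihailova \cite{Mi}. This brings in the
word problem of an arbitrary finitely presented group.

The constant terms are essential in our construction. We prove nothing new
about isomorphisms of ordinary enveloping algebras, and we do not treat the
antisymmetrizer algebras of \cite{FV} of degree $N \geq 3$.

\medskip

Section 1 contains the definitions and the statements of the results. In
Section 2 we study the algebra attached to a matrix. Section 3 determines
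the automorphisms of the hypersurface, and Section 4 provides the group
theory. These ingredients are put together in Section 5.

\section{PBW-deformations of $S(V)$}

\subsection{Definitions}

Throughout, $k$ is an algebraically closed field of characteristic zero.
Isomorphisms and equivalences are $k$-linear. Two algebras are \emph{derived
equivalent} if their derived categories of modules are equivalent as
triangulated categories. Morita equivalent algebras are derived equivalent.
The $r$'th Weyl algebra is denoted by $A_r$.

Let $V$ be a finite dimensional vector space, with alternating bilinear maps
$[\ ,\ ] : V \times V \to V$ and $\varphi : V \times V \to k$. The algebra
\[ T(V)/\bigl(x \otimes y - y \otimes x - [x,y] - \varphi(x,y)\bigr) \]
is a PBW-deformation of $S(V)$ if and only if the bracket makes $V$ a Lie
algebra $\g$ and $\varphi$ is a $2$-cocycle on $\g$. See \cite{Sr}, or
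\cite[Theorem 1.1]{FV} with $N=2$. We then denote it by $U_\varphi(\g)$.
If $\g$ and $\varphi$ are defined over $\QQ$ we call the deformation
\emph{rational}, and we use the same notation after extending scalars
to $k$.

An equivalence relation on $\ZZ$ is \emph{recursively enumerable} if some
algorithm lists all pairs of equivalent integers.

\subsection{The results}

\begin{theorem} \label{ThmMain}
Let $\sim$ be a recursively enumerable equivalence relation on $\ZZ$. There
are a finite dimensional Lie algebra $\g$ over $\QQ$ with $[\g,[\g,\g]] = 0$,
and $2$-cocycles $\varphi, \psi : \wedge^2 \g \to \QQ$, with the following
property. Put $U_\lambda = U_{\varphi + \lambda \psi}(\g)$. Then for integers
$\lambda$ and $\mu$ the following are equivalent.
\begin{itemize}
\item[a.] $\lambda \sim \mu$.
\item[b.] There is an isomorphism $U_\lambda \cong U_\mu$ defined over $\QQ$.
\item[c.] $U_\lambda$ and $U_\mu$ are derived equivalent.
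\item[d.] $U_\lambda[w]$ and $U_\mu[w]$ are derived equivalent.
\item[e.] $U_\lambda[w,w^{-1}]$ and $U_\mu[w,w^{-1}]$ are derived equivalent.
\end{itemize}
Here $w$ is a central variable.
\end{theorem}

Isomorphism over $k$ and Morita equivalence lie between b.\ and c., so each
of them is also equivalent to $\lambda \sim \mu$.

\begin{remark} \label{RemRE}
No other relations occur. Indeed, take two rational PBW-deformations and an
integer $d$. Mutually inverse homomorphisms which send the generators to
elements of degree at most $d$ are the solutions of an explicit finite system
of polynomial equations over $\QQ$. Solvability in $k$ can be decided by the
Nullstellensatz. Letting $d$ grow, we list all isomorphic pairs.
\end{remark}

\begin{corollary} \label{CorUnd}
There is an integer $v_0$ such that the following hold whenever
$\dim V \geq v_0$.
\begin{itemize}
\item[a.] There is a rational PBW-deformation $U$ of $S(V)$ such that no
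algorithm decides whether a given rational PBW-deformation of $S(V)$ is
isomorphic to $U$. The same is true for Morita equivalence and for derived
equivalence.
\item[b.] There is no morphism from the variety of PBW-deformations of $S(V)$
to a variety, whose nonempty fibres on $k$-points are the isomorphism classes.
\end{itemize}
\end{corollary}

\begin{corollary} \label{CorLoc}
No algorithm decides, given finite dimensional Lie algebras $\mathfrak h$ and
$\mathfrak h'$ over $\QQ$, nilpotent of class two, with nonzero central
elements $w$ and $w'$, whether
$U(\mathfrak h)[w^{-1}] \cong U(\mathfrak h')[w'^{-1}]$ over $k$.
\end{corollary}

For a row $f = (f_1, \ldots, f_r)$ of polynomials in $m$ variables, let
$X_f$ be the subscheme of $\Af^m$ which they define.

\begin{theorem} \label{ThmVar}
Fix $m$, $r$ and $d$, and let $f$ range over the rows of $r$ polynomials of
degree at most $d$ in $m$ variables. There are a finite dimensional Lie
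algebra $\g$ with $[\g,[\g,\g]] = 0$, and $2$-cocycles $\varphi_f$ on $\g$
depending affine linearly on $f$, such that the following hold.
\begin{itemize}
\item[a.] If $X_f \cong X_{f'}$, then
$U_{\varphi_f}(\g) \cong U_{\varphi_{f'}}(\g)$.
\item[b.] If $U_{\varphi_f}(\g)$ and $U_{\varphi_{f'}}(\g)$ are derived
equivalent, then $(X_f)_{red} \cong (X_{f'})_{red}$.
\end{itemize}
\end{theorem}

\section{The algebra of a matrix}

\subsection{Definition and linearization}

Let $C$ be a commutative algebra and $M$ an $m \times m$ matrix over $C$. Let
$H(M)$ be the $C$-algebra with generators $p_1, \ldots, p_m$,
$q_1, \ldots, q_m$ and relations
\[ [p_i,p_j] = [q_i,q_j] = 0, \qquad [p_i,q_j] = M_{ij}. \]
It is the iterated Ore extension of $C[q_1, \ldots, q_m]$ by the commuting
derivations $\sum_j M_{ij}\, \partial/\partial q_j$. So it is a free
$C$-module on the ordered monomials in the generators.

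Write $M \approx M'$ if $M' = PMQ$ with $P$ and $Q$ in $\GL_m(C)$. A linear
change of the $p_i$ and of the $q_j$ then gives $H(M) \cong H(M')$.
Applying an automorphism of $C$ to the entries of $M$ also gives an
isomorphic algebra. Denote block sum by $\oplus$ and the identity matrix of
size $r$ by $I_r$. Then $H(M \oplus I_r) = H(M) \otimes A_r$.

\begin{lemma} \label{LemLin}
Let $M(z,\lambda)$ be a square matrix over
$\QQ[z_1, \ldots, z_a, \lambda_1, \ldots, \lambda_b]$. There are an integer
$r$, a finite dimensional Lie algebra $\g$ over $\QQ$ with
$[\g,[\g,\g]] = 0$, and rational $2$-cocycles
$\varphi, \psi_1, \ldots, \psi_b$ on $\g$, such that for all $\lambda$ in $k^b$
\[ H\bigl(M(z,\lambda) \oplus I_r\bigr) \cong
   U_{\varphi + \sum \lambda_i \psi_i}(\g). \]
Here the left side is formed over $C = k[z_1, \ldots, z_a]$. The isomorphism
is defined over $\QQ$ when $\lambda$ is. Any larger $r$ will also do.
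\end{lemma}

\begin{proof}
We use Higman's trick. Suppose the largest total degree in $z, \lambda$ of a
term occurring in $M$ is at least two. Write an entry containing such a term
as $f + gh$, where $gh$ is the term and $g,h$ have positive degrees. Pass to
$M \oplus I_1$. One row operation and one column operation give
\[ \begin{pmatrix} f + gh & 0 \\ 0 & 1 \end{pmatrix} \approx
   \begin{pmatrix} f + gh & g \\ 0 & 1 \end{pmatrix} \approx
   \begin{pmatrix} f & g \\ -h & 1 \end{pmatrix} \]
and leave the other entries unchanged. There is now one term less of the
largest degree. Repeating this we arrive at
\[ M \oplus I_r \approx \Lambda(z) + \Phi + \sum \lambda_i \Psi_i, \]
where the entries of $\Lambda$ are linear forms in $z$, and $\Phi$ and the
$\Psi_i$ are constant. This equivalence is over $\QQ[z,\lambda]$, so it can
be specialized at any $\lambda$.

Let $\g$ have the $p_i$, $q_j$ and $z_l$ as a basis, with
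$[p_i,q_j] = \Lambda_{ij}(z)$ and the other brackets of basis elements zero.
Let $\varphi(p_i,q_j) = \Phi_{ij}$, let $\varphi$ vanish on the other pairs of
basis elements, and define the $\psi_i$ likewise. These forms vanish when one
argument lies in $[\g,\g]$, so they are cocycles. The two algebras now have
the same presentation.
\end{proof}

\begin{example}
Over $k[z_1,z_2]$ we have
\[ \begin{pmatrix} z_1 & z_2 \\ -z_2 & 1 \end{pmatrix} \approx
   \begin{pmatrix} z_1 + z_2^2 & 0 \\ 0 & 1 \end{pmatrix}, \]
and an automorphism of $k[z_1,z_2]$ takes $z_1 + z_2^2$ to $z_1$. This gives
two isomorphic PBW-deformations of the polynomial ring in six variables.
Their Lie algebras have derived algebras of dimensions two and one, so no
isomorphism between them respects the filtrations.
\end{example}

\subsection{A derived invariant}

Now let $C$ be a finitely generated domain over $k$, and $Y = \Spec C$. For a
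closed point $y$ of $Y$ let $c_M(y)$ be the corank of the matrix $M(y)$.

\begin{lemma} \label{LemCentre}
a. If $\det M \neq 0$, the centre of $H(M)$ is $C$.

b. If $\mm$ is the maximal ideal of $y$, the centre of $H(M)/\mm H(M)$ is a
polynomial ring in $2c_M(y)$ variables.
\end{lemma}

\begin{proof}
Over the fraction field of $C$ we have $M \approx I_m$, and the centre of a
Weyl algebra in characteristic zero is the base field. Since $H(M)$ has a
$C$-basis containing $1$, this gives a. For b., put $c = c_M(y)$. Then
$M(y) \approx I_{m-c} \oplus 0$, so the quotient is a polynomial ring in $2c$
central variables over $A_{m-c}$.
\end{proof}

We recall some results of Rickard \cite{Ri89}, \cite{Ri91}. A \emph{tilting
complex} over an algebra $H'$ is a bounded complex $T$ of finitely generated
projective modules such that $\Hom(T,T[i]) = 0$ for $i \neq 0$ in the homotopy
category, and $H'$ lies in the thick subcategory generated by $T$. An algebra
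$H$ is derived equivalent to $H'$ if and only if $H \cong \End(T)$ for such a
complex. In this case multiplication on $T$ maps the centre of $H'$
isomorphically onto the centre of $H$.

\begin{proposition} \label{ProDer}
Let $M$ and $M'$ be square matrices over $C$ with nonzero determinants. If
$H(M)$ and $H(M')$ are derived equivalent, there is an automorphism $g$ of
$Y$ with $c_{M'} \circ g = c_M$.
\end{proposition}

\begin{proof}
Write $H$ and $H'$ for the two algebras, and let $T$ be a tilting complex over
$H'$ with endomorphism ring $H$. By Lemma \ref{LemCentre}.a the induced
isomorphism of centres is an automorphism $\theta$ of $C$.

The complex $\Hom^\bullet_{H'}(T,T)$ is a bounded complex of projective
$C$-modules. Its only cohomology is $H$ in degree zero, on which $C$ acts
through $\theta$, and this is a free $C$-module. Hence the cohomology commutes
with reduction modulo a maximal ideal $\mm$ of $C$. The reduced complex is the
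endomorphism complex of $T/\mm T$ over $H'/\mm H'$. The generation condition
also passes to the quotient. So $T/\mm T$ is a tilting complex over
$H'/\mm H'$ with endomorphism ring $H/\theta(\mm)H$. These two algebras then
have isomorphic centres, and by Lemma \ref{LemCentre}.b we may take
$g = \Spec \theta$.
\end{proof}

\subsection{Marking a subset of a hypersurface}

For an element $u$ of $C$ and a row $f$ of $l$ elements of $C$, put
\[ J(u,f) = \begin{pmatrix} u & f \\ 0 & u I_l \end{pmatrix}. \]
Its determinant is $u^{l+1}$. Writing $\chi$ for characteristic functions,
its corank is
\begin{equation} \label{EqCorJ}
c_{J(u,f)} = l \cdot \chi_{\{u = 0\}} + \chi_{\{u = 0,\, f = 0\}}.
\end{equation}

\begin{lemma} \label{LemJ}
If $f' \equiv fG$ modulo $u$ for some $G$ in $\GL_l(C)$, then
$J(u,f') \approx J(u,f)$.
\end{lemma}

\begin{proof}
Conjugation by $I_1 \oplus G$ changes $f$ to $fG$. Adding multiples of the
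first column to the others changes $fG$ by arbitrary multiples of $u$.
\end{proof}

\section{Automorphisms of a Markoff--Hurwitz polynomial}

Let $n \geq 5$. For $i \neq j$ let $b_{ij} = b_{ji}$ be a polynomial in
$\ZZ[t]$. Assume that the leading coefficients of the $b_{ij}$ with $i<j$ are
positive and pairwise distinct. Put
\begin{equation} \label{EqF}
F = Q(x) + t(t-1)\, x_1 \cdots x_n, \qquad
Q(x) = \sum_i x_i^2 + \sum_{i<j} b_{ij}(t)\, x_i x_j .
\end{equation}
This is a monic quadratic polynomial in each $x_i$. Let $\tau_i$ be the
involution of $\Af^{n+1}$ which replaces the coordinate $x_i$ by
\[ -x_i - \sum_{j \neq i} b_{ij}(t)\, x_j - t(t-1) \prod_{j \neq i} x_j \]
and keeps the other coordinates. It preserves $t$ and $F$. The $\tau_i$
define an action of the free product $\Gamma$ of $n$ groups of order two.

Let $C$ be one of the three rings
\begin{equation} \label{EqC}
k[t,x], \qquad k[t,x,w], \qquad k[t,x,w,w^{-1}],
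\end{equation}
where $x = (x_1, \ldots, x_n)$. We let $\Gamma$ act on $Y = \Spec C$ by
keeping $w$ fixed.

\begin{proposition} \label{ProVieta}
Let $g$ be an automorphism of $Y$ with $t \circ g = t$ and $F \circ g = cF$
for a unit $c$ of $C$. Then there are $\gamma$ in $\Gamma$ and $a$ in $k$ with
$a^{n-2} = 1$, such that $x_i \circ \gamma g = a x_i$ for all $i$.
\end{proposition}

\begin{proof}
Let $B$ be the subalgebra of $C$ generated by $t$ and the units. So $B$ is
$k[t]$ in the first two cases and $k[t,w,w^{-1}]$ in the third. We regard $C$
as a polynomial ring over $B$ in the remaining variables, and use the total
degree in these. Composition with $g$ is an automorphism of $C$ which maps
$B$ onto $B$. Hence $y_i = x_i \circ g$ has degree $d_i \geq 1$.

Every $\gamma g$ satisfies the same hypotheses as $g$. So we may assume that
$d = \sum d_i$ cannot be lowered by replacing $g$ with some $\gamma g$.
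We have
\begin{equation} \label{EqFy}
Q(y) + t(t-1)\, y_1 \cdots y_n = cF.
\end{equation}

\medskip
\emph{Step 1. All $d_i$ are equal to one.} Suppose $d > n$. For this step,
number the variables so that $d_1 \leq \cdots \leq d_n$. The right side of
(\ref{EqFy}) has degree $n$, so $Q(y)$ has degree $d$. Thus $d \leq 2d_n$,
which gives both $n < 2d_n$ and $d_{n-1} < d_n$. Let
$y_n' = x_n \circ \tau_n g$. Equation (\ref{EqFy}) can be written
\[ y_n y_n' = Q(y_1, \ldots, y_{n-1},0) - cF. \]
The right side has degree at most $\max(2d_{n-1},n) < 2d_n$. So $y_n'$ has
degree less than $d_n$, which contradicts the minimality of $d$.

\medskip
\emph{Step 2.} Compare the terms of degree $n$ in (\ref{EqFy}). The product of
the linear parts of the $y_i$ is $c\, x_1 \cdots x_n$. By unique factorization
\[ y_i = a_i x_{\sigma(i)} + e_i, \]
where $\sigma$ is a permutation, the $e_i$ are in $B$, and the $a_i$ are units
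of $B$ with product $c$. Since $n - 1 > 2$, the terms of degree $n-1$ show that
all the $e_i$ are zero. The terms of degree two then give
\[ a_i^2 = c, \qquad a_i a_j\, b_{ij} = c\, b_{\sigma(i)\sigma(j)}. \]
By the first equations $a_i a_j = \pm c$. Our assumption on the leading
coefficients now shows that the sign is always positive and that $\sigma$
preserves every pair $\{i,j\}$. So $\sigma$ is the identity and the $a_i$ have
a common value $a$. Finally $a^n = c = a^2$, so $a^{n-2}=1$ and $a$ lies in $k$.
\end{proof}

\section{Auxiliary results on groups}

\subsection{The universal Coxeter group}

For $l \geq 3$ let $W$ be the free product of $l$ groups of order two, with
generators $s_1, \ldots, s_l$. Give $\ZZ^l$ the basis
$\alpha_1, \ldots, \alpha_l$ and the symmetric bilinear form with
$(\alpha_i,\alpha_i) = 1$ and $(\alpha_i,\alpha_j) = -1$ for $i \neq j$. Then
$W$ acts by isometries through
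\[ s_i(y) = y - 2(y,\alpha_i)\alpha_i. \]
A \emph{reflection} is a conjugate $u s_i u^{-1}$ of a generator. It acts by
the same formula with $\alpha_i$ replaced by its \emph{root}
$\beta = u\alpha_i$, and $(\beta,\beta) = 1$.

\begin{lemma} \label{LemCox}
a. The vector $v = -\sum \alpha_i$ has trivial stabilizer in $W$.

b. For $i \neq j$ the matrix entries of $(s_is_j)^\lambda$ are polynomial
functions of $\lambda \in \ZZ$ with rational coefficients.
\end{lemma}

\begin{proof}
We have $(v,\alpha_i) = l - 2 > 0$ for all $i$. By a theorem of Tits
\cite[5.13]{Hu}, a linear form which is positive on all the $\alpha_i$ has
trivial stabilizer. This gives a. The element $s_is_j$ has trace $2$ and
determinant $1$ on the span of $\alpha_i$ and $\alpha_j$, and it acts
trivially on the quotient by this span. So it is unipotent, which gives b.
\end{proof}

\subsection{Encoding an equivalence relation}

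Fix a recursively enumerable equivalence relation $\sim$ on $\ZZ$. We use
Higman's embedding theorem \cite{Hi61}: a finitely generated group with a
recursively enumerable set of defining relations embeds in a finitely
presented group. For amalgams and HNN extensions see \cite[Chapter IV]{LS}.

\begin{lemma} \label{LemGroup}
There are $l \geq 3$ and elements $R_1, \ldots, R_e$ and $h_\lambda$,
$\lambda \in \ZZ$, of $W$ with the following properties.
\begin{itemize}
\item[a.] The matrix entries of $h_\lambda$ are polynomial functions of
$\lambda$ with rational coefficients.
\item[b.] Let $K$ be the normal subgroup of $W$ generated by the commutators
$s_i R_j s_i R_j^{-1}$. Then $h_\lambda K = h_\mu K$ if and only if
$\lambda \sim \mu$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} This is the embedding of Higman, Neumann and Neumann
\cite{HNN}. Let $G_0$ be the free group on the set of equivalence classes, and
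$g_\lambda$ the generator given by the class of $\lambda$. In the free product
of $G_0$ with the free group on $a$ and $b$, each of the families
\[ b^\lambda a b^{-\lambda}, \qquad g_\lambda a^\lambda b a^{-\lambda}
   \qquad (\lambda \in \ZZ) \]
is a basis of a free subgroup. For the second family this is seen by killing
$G_0$. Let $G_1$ be the HNN extension in which a new generator $c$ conjugates
the first family to the second. It contains $G_0$, and in $G_1$
\begin{equation} \label{EqWord}
g_\lambda = c\, b^\lambda a b^{-\lambda} c^{-1} a^\lambda b^{-1} a^{-\lambda}.
\end{equation}
So $G_1$ is generated by $a$, $b$ and $c$, which have infinite order. Its
defining relations say that the words (\ref{EqWord}) for $\lambda$ and $\mu$
agree when $\lambda \sim \mu$. By Higman's theorem $G_1$ embeds in a finitely
presented group $G_2$.

\medskip
\emph{Step 2.} Let $u$ generate an infinite cyclic group. Then
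$G_2 * \langle u \rangle$ is generated by finitely many elements of infinite
order, namely $a,b,c,u$ and the $uy$ with $y$ in a finite generating set of
$G_2$. For each of these elements in turn, form the amalgam with an infinite
dihedral group $\langle s, s' \mid s^2, s'^2 \rangle$, identifying the element
with $ss'$. The result is a finitely presented group $G_3$ containing $G_0$.
It is generated by the involutions we have added, say $s_1, \ldots, s_{l-1}$,
and each of $a,b,c$ is a product of two of them. Let $G$ be the free product
of $G_3$ with a group $\langle s_l \rangle$ of order two. Since $G$ is finitely
presented, the kernel of $W \to G$ is the normal closure of finitely many
elements $R_1, \ldots, R_e$.

\medskip
\emph{Step 3.} Lift $a,b,c$ to the corresponding products of two generators
of $W$. Let $\tilde g_\lambda$ be the element of $W$ given by the word
(\ref{EqWord}), and put
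\[ h_\lambda = \tilde g_\lambda\, s_l\, \tilde g_\lambda^{-1}. \]
Then a.\ follows from Lemma \ref{LemCox}.b.

The $R_j$ are central in $W/K$, and hence so is the whole kernel of $W \to G$.
If $\lambda \sim \mu$, then $\tilde g_\mu^{-1} \tilde g_\lambda$ lies in this
kernel, and so $h_\lambda K = h_\mu K$. Conversely, if $h_\lambda K = h_\mu K$,
then $h_\lambda$ and $h_\mu$ have the same image in $G$. So the element
$g_\mu^{-1} g_\lambda$ of $G_3$ commutes with $s_l$. In a free product this
forces $g_\lambda = g_\mu$, that is, $\lambda \sim \mu$.
\end{proof}

The next lemma is Mihailova's construction, adapted so that all generators
go to reflections. As in Section 3, $\Gamma$ is the free product of $n$ groups
of order two, with generators $\tau_1, \ldots, \tau_n$.

\begin{lemma} \label{LemMih}
For some odd $n \geq 5$ there are homomorphisms $\rho_0, \rho_1 : \Gamma \to W$
such that every $\rho_\epsilon(\tau_i)$ is a reflection,
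$\rho_\epsilon(\tau_i) = s_i$ for $i \leq l$, and
\[ \rho_1(\ker \rho_0) = K. \]
\end{lemma}

\begin{proof}
Let the images of the generators under $(\rho_0,\rho_1)$ be first the pairs
$(s_i,s_i)$ and then all the pairs $(s_i, R_j s_i R_j^{-1})$. Repeat some pairs
if necessary to make their number odd and at least five. The two homomorphisms
agree modulo $K$, so $\rho_1(\ker \rho_0) \subseteq K$. On the other hand
$\rho_1(\ker \rho_0)$ is normal in $W$, since $\rho_1$ is surjective. It
contains $s_i R_j s_i R_j^{-1}$, as we see by multiplying the two pairs above.
So it contains $K$.
\end{proof}

\section{Proofs of Theorems \ref{ThmMain} and \ref{ThmVar}}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Take $W$, $K$, $h_\lambda$, $n$, $\rho_0$ and $\rho_1$ from Lemmas
\ref{LemGroup} and \ref{LemMih}, and $v$ from Lemma \ref{LemCox}.

\medskip
\emph{Step 1. The hypersurface.} For $\epsilon = 0,1$ let $\beta_i^\epsilon$
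be a root of the reflection $\rho_\epsilon(\tau_i)$, with
$\beta_i^\epsilon = \alpha_i$ for $i \leq l$. The linear maps
\[ \pi_\epsilon : k^n \to k^l, \qquad
   \pi_\epsilon(x) = \sum x_i \beta_i^\epsilon \]
are surjective. Choose pairwise distinct positive integers $m_{ij}$ for $i<j$,
and define $F$ by (\ref{EqF}) with
\[ b_{ij}(t) = 2(1-t)(\beta_i^0,\beta_j^0) + 2t\,(\beta_i^1,\beta_j^1)
   + m_{ij}\, t(t-1). \]
The assumption of Section 3 holds. On the hyperplane $t = \epsilon$ the
involution $\tau_i$ replaces $x_i$ by
\[ -x_i - 2\sum_{j \neq i} (\beta_i^\epsilon,\beta_j^\epsilon)\, x_j
   = x_i - 2(\pi_\epsilon(x),\beta_i^\epsilon). \]
It therefore acts on $\pi_\epsilon(x)$ as the reflection
$\rho_\epsilon(\tau_i)$. Consequently
\begin{equation} \label{EqEquiv}
\pi_\epsilon \circ \gamma = \rho_\epsilon(\gamma) \circ \pi_\epsilon
\quad \text{on } \{t = \epsilon\}, \qquad \gamma \in \Gamma.
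\end{equation}

\medskip
\emph{Step 2. The algebras.} Writing vectors of length $l$ as rows, put
\[ M_\lambda = J\bigl(t,\, \pi_0(x) - v\bigr) \oplus
   J\bigl(t-1,\, \pi_1(x) - h_\lambda v\bigr) \oplus (t-1) \oplus (F). \]
By Lemma \ref{LemGroup}.a this is a matrix over $\QQ[t,x,\lambda]$. Lemma
\ref{LemLin} gives $\g$, $\varphi$, $\psi$ and $r$, together with isomorphisms
over $\QQ$
\[ U_\lambda \cong H(M_\lambda \oplus I_r), \qquad \lambda \in \ZZ. \]
If we form the right side over the second or the third ring in (\ref{EqC}), we
get $U_\lambda[w]$ or $U_\lambda[w,w^{-1}]$.

\medskip
\emph{Step 3. a.\ implies b.} Let $\lambda \sim \mu$. Then
$h_\mu h_\lambda^{-1}$ is in $K$, so there is a $\gamma$ in $\Gamma$ with
$\rho_0(\gamma) = 1$ and $\rho_1(\gamma) = h_\mu h_\lambda^{-1}$. It preserves
$t$ and $F$, and by (\ref{EqEquiv})
\begin{align*}
(\pi_0 - v) \circ \gamma &\equiv \pi_0 - v && \text{modulo } t, \\
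(\pi_1 - h_\mu v) \circ \gamma &\equiv \rho_1(\gamma)(\pi_1 - h_\lambda v)
 && \text{modulo } t-1.
\end{align*}
By Lemma \ref{LemJ} we get $M_\mu \circ \gamma \approx M_\lambda$ over
$\QQ[t,x]$. Hence $U_\lambda \cong U_\mu$ over $\QQ$.

\medskip
\emph{Step 4.} Clearly b.\ implies c., d.\ and e. Assume now one of these
three conditions. Let $C$ be the corresponding ring in (\ref{EqC}) and
$Y = \Spec C$. The determinant of $M_\lambda$ is $t^{l+1}(t-1)^{l+2}F \neq 0$,
and the block $I_r$ does not affect the corank. So Proposition \ref{ProDer}
gives an automorphism $g$ of $Y$ with $c_{M_\mu} \circ g = c_{M_\lambda}$.
By (\ref{EqCorJ})
\begin{equation} \label{EqCor}
c_{M_\lambda} = l \cdot \chi_{\{t=0\}} + (l+1)\, \chi_{\{t=1\}}
 + \chi_{\{F = 0\}} + \chi_{L} + \chi_{L'_\lambda},
\end{equation}
where
\[ L = \{t = 0,\ \pi_0(x) = v\}, \qquad
   L'_\lambda = \{t = 1,\ \pi_1(x) = h_\lambda v\}. \]
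These two sets are nonempty and have codimension $l+1$ in $Y$.

Since $F$ is monic in $x_1$, each of its irreducible factors involves $x_1$.
In particular neither $t$ nor $t-1$ divides $F$. The part of $F$ of highest
degree in $x$ is $t(t-1)x_1 \cdots x_n$, so no factor of $F$ is repeated.

The automorphism $g$ permutes the irreducible components of the hypersurface
where the corank is positive, and it preserves the corank at their general
points. This corank is $l$ on $\{t=0\}$, it is $l+1$ on $\{t=1\}$, and it is
$1$ on each component of $\{F=0\}$. These numbers are distinct. So there are
units $u$, $u'$ and $c$ of $C$ with
\[ t \circ g = ut, \qquad (t-1) \circ g = u'(t-1), \qquad F \circ g = cF. \]
The units of $C$ do not involve $t$, so $ut - 1 = u'(t-1)$ gives $u = u' = 1$.
Subtracting the first three terms in (\ref{EqCor}), we also see that
$g(L) = L$ and $g(L'_\lambda) = L'_\mu$.

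\medskip
\emph{Step 5.} By Proposition \ref{ProVieta} there is a $\gamma$ such that
$\gamma g$ multiplies $x$ by a scalar $a$ with $a^{n-2} = 1$. Evaluate
$\pi_0 \circ \gamma g$ at a point of $L$, and $\pi_1 \circ \gamma g$ at a point
of $L'_\lambda$. By (\ref{EqEquiv}) this gives
\[ \rho_0(\gamma)\, v = a v, \qquad \rho_1(\gamma)\, h_\mu v = a\, h_\lambda v. \]
The first equation shows that $a$ is rational. As $n$ is odd, $a = 1$. Since $v$
has trivial stabilizer, we get $\rho_0(\gamma) = 1$ and
$\rho_1(\gamma) = h_\lambda h_\mu^{-1}$. So $h_\lambda h_\mu^{-1}$ lies in $K$
by Lemma \ref{LemMih}, and $\lambda \sim \mu$ by Lemma \ref{LemGroup}.b.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorUnd}]
Let $S$ be a set of integers which contains $0$ and is recursively enumerable
but not recursive. Let $\lambda \sim \mu$ mean that $\lambda = \mu$ or that both
lie in $S$. Apply Theorem \ref{ThmMain} and put $v_0 = \dim \g$. Then
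$U_\lambda$ is isomorphic, Morita equivalent or derived equivalent to $U_0$
exactly when $\lambda$ is in $S$.

In Step 2 above $r$ may be increased, and each increase by one adds two
generators. Passing to $U_\lambda[w]$ adds one generator. So such a line of
deformations of $S(V)$ exists whenever $\dim V \geq v_0$, and a.\ follows.
A morphism as in b.\ would be constant on the infinite subset $S$ of this line,
and hence on the whole line. This is impossible since $S \neq \ZZ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorLoc}]
Keep the same relation $\sim$. Let $\mathfrak h_\lambda = \g \oplus \QQ w$ be
the central extension given by the cocycle $\varphi + \lambda\psi$. In the
notation of the proof of Lemma \ref{LemLin}, its brackets $[p_i,q_j]$ are the
entries of
\[ \Lambda(z) + w(\Phi + \lambda \Psi), \]
so it is nilpotent of class two. Moreover $U(\mathfrak h_\lambda)[w^{-1}]$ is
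the algebra of this matrix over $k[z,w,w^{-1}]$. Apply the automorphism
$z \mapsto wz$ and divide the matrix by $w$. This gives
\[ U(\mathfrak h_\lambda)[w^{-1}] \cong U_\lambda[w,w^{-1}]. \]
By Theorem \ref{ThmMain} this is isomorphic to $U(\mathfrak h_0)[w^{-1}]$ exactly
when $\lambda$ is in $S$.
\end{proof}

The second theorem needs only Section 2.

\begin{proof}[Proof of Theorem \ref{ThmVar}]
Let $C = k[t,x,y]$, where $x$ and $y$ each consist of $m$ variables. Consider
the row $\hat f = (f(x), y, 0, \ldots, 0)$ of length $l = 2(r+m)$, and put
$M_f = J(t,\hat f)$. Apply Lemma \ref{LemLin} with the coefficients of $f$ as
the parameters $\lambda$. This gives $\g$, the cocycles $\varphi_f$ and an
integer $s$ with $U_{\varphi_f}(\g) \cong H(M_f \oplus I_s)$.

By (\ref{EqCorJ}) the corank of $M_f$ equals $l+1$ exactly on the closed subset
$\{0\} \times X_f \times \{0\}$. So b.\ follows from Proposition \ref{ProDer}.

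For a., extend an isomorphism $X_f \to X_{f'}$ and its inverse to polynomial
maps $\xi, \eta : \Af^m \to \Af^m$. Let $g$ be the automorphism of $\Af^{2m}$
obtained by applying in turn
\[ (x,y) \mapsto (x, y + \xi(x)), \qquad (x,y) \mapsto (x - \eta(y), y),
   \qquad (x,y) \mapsto (y,x). \]
It maps the scheme $X_f \times \{0\}$ onto $X_{f'} \times \{0\}$. So the rows
$u = (f,y)$ and $u' = (f',y) \circ g$ generate the same ideal. Hence invertible
matrices take $(u,0)$ successively to $(u,u')$, to $(0,u')$ and to $(u',0)$.
Extend $g$ by keeping $t$ fixed. Lemma \ref{LemJ} then gives
$M_{f'} \circ g \approx M_f$, and the two algebras are isomorphic.
\end{proof}

\end{document}
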